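\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\basis}{\varepsilon}
\newcommand{\Dowker}{\mathrm{Dowker}}
\newcommand{\dowker}{\mathcal{D}}
\newcommand{\cuboid}{\mathrm{Cuboid}}
\newcommand{\simp}{\mathrm{simp}}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{A Straight-Line Proof of the Multiway Dowker Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A relation $R \subseteq I_1 \times \dots \times I_m$ determines a cell complex with one cell for each finite box contained in~$R$. The multiway Dowker theorem of de Silva, Giusti, Itskov, Robinson, Sazdanovic, Schonsheck, Vaupel and Yoon says that forgetting any one coordinate is a functorial homotopy equivalence from this complex onto its image. Can the homotopy inverse simply be written down? We give a one-line formula for it, and check the formula with three straight-line homotopies. A fourth gives the version for simplicial complexes. The sets may be infinite, and the proof uses no fiber theorem, nerve theorem, carrier lemma, homotopy groups or induction over cells.
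\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

\subsection{Background}

Dowker's theorem~\cite{Dowker,Bjorner} compares two simplicial complexes built from a binary relation. It was extended in~\cite{multiway} to relations $R \subseteq I_1 \times \dots \times I_m$ between any finite number of sets. There the two complexes are replaced by $m$ quotients of a central `relational product', and each quotient map is shown to be a functorial homotopy equivalence. The result comes in two versions, one for complexes whose cells are products of simplices and one for simplicial complexes.

We give an elementary proof of both versions, for arbitrary sets (Theorems \ref{thm:prod} and~\ref{thm:simplicial}). The homotopy inverse is formula~\eqref{eq:inverse}. Apart from the basic point-set properties of the CW topology, the only principle needed to check it is that two points in a convex cell are joined by a segment in that cell.

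\subsubsection*{Outline of the paper.}
The rest of section~\ref{sec:introduction} discusses earlier proofs and a small example. Section~\ref{sec:prod} fixes notation and settles all questions of continuity. Section~\ref{sec:multiway} proves the theorem for prod-complexes, and section~\ref{sec:simplexification} deduces it for simplicial complexes.

\subsection{Brief history of the proofs}

For binary relations, Dowker~\cite{Dowker} obtained an isomorphism in homology using barycentric subdivisions and contiguous maps. Bj\"orner~\cite{Bjorner} obtained a homotopy equivalence from the nerve theorem, and functoriality was established by Chowdhury and M\'emoli~\cite{CM} and by Virk~\cite{Virk}. Later proofs pass through an intermediate space. Brun and Salbu~\cite{BS} apply Quillen's fiber theorem and the nerve theorem to a rectangle complex. Brun and Grinberg~\cite{BG} treat finite relations by discrete Morse theory. Yoon~\cite{Yoon} gives three proofs from poset fiber lemmas, one of which introduces the relational product.

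The proof of the multiway theorem in~\cite{multiway} goes through a lemma about general CW-complexes, which we bypass. Smale's Vietoris mapping theorem~\cite{Smale} gives a weak equivalence in the finite case, a compactness argument with homotopy groups handles the infinite case, and Whitehead's theorem supplies an inverse. The same three steps are used again to reach simplicial complexes.

The shortest earlier route that we know is through Quillen's product fiber lemma \cite[Proposition~1.7]{Quillen}. The projection of face posets has contractible point fibers, so it is an equivalence of order complexes, and these are subdivisions of the spaces in question. This is the approach taken for $m=2$ in~\cite{Yoon,deSilva}, and it works equally well for all~$m$. It leaves the construction of the inverse and the homotopies to the fiber lemma, whose elementary proofs rest on a carrier lemma and hence on a cell-by-cell extension argument~\cite{Walker}. De Silva~\cite{deSilva} has recently streamlined that machinery for finite posets, in a way that treats the rectangle complex and the relational product together. Our proof dispenses with the machinery.

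We have not seen formula~\eqref{eq:inverse} elsewhere, even for $m=2$, but its ingredients are old. Choosing a witness for each simplex goes back to Dowker~\cite{Dowker}. Integrating a set function over the superlevel sets of a vector is the Choquet integral, or Lov\'asz extension~\cite{Lovasz}. Milnor~\cite{Milnor} cuts barycentric coordinates at half their maximum when comparing the metric and weak topologies on a complex, and splitting a weighted chain into two halves is the idea behind edgewise subdivision~\cite{Segal}. The retraction in section~\ref{sec:simplexification} is a known device for full products: see Adams, Bush and Mirth \cite[Proposition~5.1]{ABM}, and compare \cite[Section~5]{BM}. For uniform hypergraphs, the two kinds of complex that it relates were compared by Thansri~\cite{Thansri}. None of the results in this subsection is assumed below.

\subsection{Motivating example}
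\label{subsec:staircase}

Let $I = \{1,2,3\}$ and $J = \{p,q\}$, and let
\[
R = \{(1,p),\ (2,p),\ (2,q),\ (3,q)\}.
\]
The relational product is a staircase with two treads and one riser. Forgetting $J$ flattens it onto the path with vertices $1,2,3$.
\[
\xymatrix@R=1.5pc{
& (2,q) \ar@{-}[r] & (3,q)
\\
(1,p) \ar@{-}[r] & (2,p) \ar@{-}[u]
}
\]
This map has no continuous section, since a lift of a point $x$ moving along the path would have to jump from $p$ to~$q$. The remedy is to let the lift wait above the vertex~$2$ while $x$ is near that vertex, and to climb the riser during the wait.

In general we will discard the small coordinates of~$x$, which moves it into a face of its cell. The small coordinates are then free to control a gradual change in the $J$-coordinate.

\section{Prod-complexes}
\label{sec:prod}

We recall the terminology of~\cite{multiway}, regarding points as lists of probability vectors.

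\subsection{Geometric realization}

For a set $I$, let $\Delta I$ be the poset of its non-empty finite subsets. A \emph{prod-complex} on $I_1, \dots, I_m$ is a downwardly closed subset $P$ of $\Delta I_1 \times \dots \times \Delta I_m$. The case $m=1$ is a simplicial complex. Each list $\sigma = (\sigma_1, \dots, \sigma_m)$ has a \emph{box} $\Pi\sigma = \sigma_1 \times \dots \times \sigma_m$.

Let $|\Delta I|$ be the set of finitely supported functions $I \to [0,1]$ with sum~$1$, and let $\basis(i)$ be the one supported at~$i$. The \emph{carrier} of a point $x = (x_1, \dots, x_m)$ of $|\Delta I_1| \times \dots \times |\Delta I_m|$ is $c(x) = (\supp x_1, \dots, \supp x_m)$, and its \emph{coordinates} are the numbers $x_k(i)$. Put
\[
|\sigma| = \{ x \mid c(x) \leq \sigma \},
\qquad
|P| = \{ x \mid c(x) \in P \} = \bigcup_{\sigma \in P} |\sigma|.
\]
Each closed cell $|\sigma|$ is a convex polytope. We give $|P|$ its CW topology, in which a set is closed when it meets every closed cell in a closed set.

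\begin{remark}[continuity criterion]
\label{rem:continuity}
A function $|P| \to |Q|$ is continuous iff, on each closed cell~$|\sigma|$, all of its coordinates are continuous and all but finitely many vanish identically. The same holds for a function $|P| \times [0,1] \to |Q|$, with $|\sigma| \times [0,1]$ in place of~$|\sigma|$.

Indeed, continuity can be tested on these compact pieces \cite[Proposition~A.17]{Hatcher}; a compact subset of $|Q|$ lies in a finite subcomplex \cite[Proposition~A.1]{Hatcher}; and the points of $|Q|$ that use only a given finite set of coordinates form a finite subcomplex, whose topology is Euclidean.
\end{remark}

\begin{lemma}[straight lines]
\label{lem:line}
Let $f_0, f_1 : |P| \to |Q|$ be continuous. If for each $x$ some closed cell of $|Q|$ contains both $f_0(x)$ and $f_1(x)$, then $f_0 \simeq f_1$.
\end{lemma}

\begin{proof}
The homotopy $(1-\lambda) f_0 + \lambda f_1$ stays in $|Q|$ because cells are convex, and it is continuous by Remark~\ref{rem:continuity}.
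\end{proof}

\subsection{Level carriers}

For $x \in |P|$ and $0 \leq t < 1$, define the \emph{carrier at level~$t$} by
\[
c_t(x) = (\sigma_1, \dots, \sigma_m)
\quad \text{where} \quad
\sigma_k = \{ i \in I_k \mid x_k(i) > t \max x_k \}.
\]
These sets are non-empty, and they shrink in finitely many steps as $t$ increases, starting from $c_0(x) = c(x)$. In particular $c_t(x) \in P$. The level carriers jump as $x$ varies, but averages over~$t$ do not.

\begin{lemma}[averaging]
\label{lem:average}
Let $\sigma \in P$, let $h$ be any real-valued function on the faces $\sigma' \leq \sigma$, and let $0 \leq a \leq b \leq 1$. Then $x \mapsto \int_a^b h(c_t(x))\,dt$ is continuous on~$|\sigma|$.
\end{lemma}

\begin{proof}
The finitely many functions $u_{k,i}(x) = x_k(i)/\max x_k$, for $i \in \sigma_k$, are continuous on~$|\sigma|$. We have $c_t(x) = c_t(x')$ unless $t$ lies between $u_{k,i}(x)$ and $u_{k,i}(x')$ for some $k,i$. So the integrals at $x$ and $x'$ differ by at most $2 \max|h| \cdot \sum_{k,i} |u_{k,i}(x) - u_{k,i}(x')|$.
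\end{proof}

\section{The multiway Dowker theorem}
\label{sec:multiway}

\subsection{Relational products and their quotients}

Let $R \subseteq I_1 \times \dots \times I_m$ be a relation between arbitrary sets.

\begin{definition}[{\cite{Yoon,multiway}}]
The \emph{relational product} of $R$ is the prod-complex
\[
\dowker(R) = \{ \sigma \in \Delta I_1 \times \dots \times \Delta I_m \mid \Pi\sigma \subseteq R \}.
\]
Deleting the $k$-th entry of each list defines a map $\psi_k$ from $\dowker(R)$ onto a prod-complex $\dowker(R)/I_k$ on the other $m-1$ sets, called the $k$-th \emph{Dowkerian quotient}. The realization $|\psi_k|$ deletes $x_k$ from $(x_1, \dots, x_m)$.
\end{definition}

A \emph{morphism} from $R$ to a relation $S \subseteq J_1 \times \dots \times J_m$ is a list $f$ of functions $f_k : I_k \to J_k$ whose product carries $R$ into~$S$. Naturality will always refer to these morphisms.

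\subsection{The homotopy inverse}

\begin{theorem}[multiway Dowker theorem \cite{multiway}]
\label{thm:prod}
For every $k$, the map
\[
|\psi_k| : |\dowker(R)| \longrightarrow |\dowker(R)/I_k|
\]
is a homotopy equivalence, natural in~$R$.
\end{theorem}

\begin{proof}
Reorder the sets so that $k=m$, and put $Q = \dowker(R)/I_m$. Write points of $|\dowker(R)|$ as $(x,y)$ with $x \in |Q|$ and $y \in |\Delta I_m|$, so that $|\psi_m|(x,y) = x$. Each $\sigma \in Q$ has a non-empty set of \emph{witnesses}
\[
W(\sigma) = \{ j \in I_m \mid \Pi\sigma \times \{j\} \subseteq R \}.
\]
A witness of $\sigma$ is a witness of every face of~$\sigma$, and for $\tau \in \Delta I_m$ we have
\begin{equation}
\label{eq:witness}
(\sigma, \tau) \in \dowker(R)
\quad \Leftrightarrow \quad
\tau \subseteq W(\sigma).
\end{equation}

\emph{The inverse.}
For each $\sigma \in Q$, choose any witness $w(\sigma)$ and let $\beta(\sigma)$ be the barycenter of~$|\sigma|$. For $x \in |Q|$ define $g(x) = (r(x), s(x))$, where
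\begin{equation}
\label{eq:inverse}
\boxed{\;
r(x) = 2\int_{1/2}^{1} \beta(c_t(x))\,dt,
\qquad
s(x) = 2\int_{0}^{1/2} \basis\big(w(c_t(x))\big)\,dt.
\;}
\end{equation}
Both integrals are finite convex combinations. Put $\gamma = c_{1/2}(x)$. In the first integral $c_t(x) \leq \gamma$, and in the second $c_t(x) \geq \gamma$. Therefore
\begin{equation}
\label{eq:key}
r(x) \in |\gamma| \subseteq |c(x)|
\qquad \text{and} \qquad
\supp s(x) \subseteq W(\gamma).
\end{equation}
By~\eqref{eq:witness}, $g$ takes values in $|\dowker(R)|$. On each closed cell it involves only finitely many barycenters and witnesses, so it is continuous by Lemma~\ref{lem:average} and Remark~\ref{rem:continuity}.

\emph{The homotopies.}
The points $x$ and $r(x)$ both lie in $|c(x)|$, so $|\psi_m| \circ g = r \simeq \id$ by Lemma~\ref{lem:line}. For the other composite, move $(x,y) \in |\dowker(R)|$ in two steps:
\[
(x,y) \;\rightsquigarrow\; (r(x),y) \;\rightsquigarrow\; (r(x),s(x)).
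\]
By~\eqref{eq:key}, the first two points lie in $|c(x)| \times |\supp y|$, and the last two lie in
\[
|\gamma| \times |\supp y \cup \supp s(x)|.
\]
Both are cells of $|\dowker(R)|$ by~\eqref{eq:witness}, because $\supp y \subseteq W(c(x)) \subseteq W(\gamma)$ and $\supp s(x) \subseteq W(\gamma)$. All three points depend continuously on $(x,y)$ by Remark~\ref{rem:continuity}. Two applications of Lemma~\ref{lem:line} now give $\id \simeq g \circ |\psi_m|$.

\emph{Naturality.}
A morphism $f : R \to S$ carries boxes in $R$ onto boxes in~$S$. Acting entry by entry, it therefore induces maps $\dowker(R) \to \dowker(S)$ and $\dowker(R)/I_k \to \dowker(S)/J_k$. These are realized by pushing each vector $x_\ell$ forward along~$f_\ell$. Pushing forward respects identities and composition, and it commutes with deleting the $k$-th entry.
\end{proof}

\begin{example}
In the staircase of section~\ref{subsec:staircase}, choose $w(\{2\}) = q$. Let $x$ lie on the edge $\{1,2\}$, with $u = x(1)/x(2) \leq 1/2$. Then $c_t(x)$ is $\{1,2\}$ for $t<u$ and $\{2\}$ for $t \geq u$, so
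\[
g(x) = \big( \basis(2),\ 2u\,\basis(p) + (1-2u)\,\basis(q) \big).
\]
As $u$ falls from $1/2$ to~$0$, the lift waits above the vertex~$2$ and climbs the riser.
\end{example}

\section{Simplexification}
\label{sec:simplexification}

\subsection{Marginals and products}

Let $P$ be a prod-complex on $I_1, \dots, I_m$. Its \emph{simplexification} $\simp(P)$ is the simplicial complex on $I_1 \times \dots \times I_m$ consisting of the non-empty subsets of the boxes $\Pi\sigma$ with $\sigma \in P$. A point $z \in |\simp(P)|$ is a probability vector on the product set. The \emph{squashing map} $\xi$ of~\cite{multiway} sends it to its list of $m$ marginals.

\begin{proposition}
\label{prop:squash}
The map $\xi : |\simp(P)| \to |P|$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Let $\mu(x)$ be the product distribution, given by
\[
\mu(x)(i_1, \dots, i_m) = x_1(i_1) \cdots x_m(i_m).
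\]
For each $\sigma \in P$, the map $\xi$ carries the closed simplex $|\Pi\sigma|$ into~$|\sigma|$, and $\mu$ carries $|\sigma|$ into~$|\Pi\sigma|$. Both are polynomial there, so they define continuous maps between $|\simp(P)|$ and~$|P|$. The marginals of a product are its factors, so $\xi\mu = \id$. If $z \in |\Pi\sigma|$ then $\mu\xi(z) \in |\Pi\sigma|$ also, so $\mu\xi \simeq \id$ by Lemma~\ref{lem:line}.
\end{proof}

\subsection{The theorem for simplicial complexes}

\begin{definition}[{\cite{multiway}}]
The \emph{cuboid complex} and the $k$-th \emph{multiway Dowker complex} of $R$ are
\[
\cuboid(R) = \simp(\dowker(R)),
\qquad
\Dowker_{/I_k}(R) = \simp(\dowker(R)/I_k).
\]
Deleting the $k$-th entry of each vertex carries $\Pi\sigma$ onto $\Pi\psi_k(\sigma)$, and so defines a simplicial map $\varphi_k$ from $\cuboid(R)$ onto $\Dowker_{/I_k}(R)$.
\end{definition}

For $m=2$ these are the rectangle complex of~\cite{BS} and the two classical Dowker complexes.

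\begin{theorem}[simplicial multiway Dowker theorem \cite{multiway}]
\label{thm:simplicial}
For every $k$, the simplicial map
\[
\varphi_k : \cuboid(R) \longrightarrow \Dowker_{/I_k}(R)
\]
is natural in~$R$, and its geometric realization is a homotopy equivalence.
\end{theorem}

\begin{proof}
The map $|\varphi_k|$ sums out the $k$-th variable of a distribution, which leaves the other marginals unchanged. Thus the square
\[
\xymatrix{
|\cuboid(R)| \ar[rr]^-{|\varphi_k|} \ar[d]_{\xi}
&&
|\Dowker_{/I_k}(R)| \ar[d]^{\xi}
\\
|\dowker(R)| \ar[rr]^-{|\psi_k|}
&&
|\dowker(R)/I_k|
}
\]
commutes. Three of its sides are homotopy equivalences by Theorem~\ref{thm:prod} and Proposition~\ref{prop:squash}, and hence so is the fourth.

A morphism $f : R \to S$ acts on the vertices of both complexes entry by entry. The resulting maps are simplicial because boxes go to boxes. They respect identities and composition, and they commute with $\varphi_k$ because they do so on vertices.
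\end{proof}

\begin{remark}
When $I_m$ is finite, the choice of witnesses can be removed. The proof of Theorem~\ref{thm:prod} uses only that $\basis(w(\sigma))$ is a point of $|\Delta I_m|$ supported in $W(\sigma)$, so we may replace it by the uniform distribution on~$W(\sigma)$. Every map and homotopy above then commutes with the automorphisms $(f_1, \dots, f_m)$ of~$R$. For relations between finite sets, the maps $|\psi_k|$ and $|\varphi_k|$ are therefore equivariant homotopy equivalences.
\end{remark}

\end{document}
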